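\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\Td}{{\mathbb T^d}}
\newcommand{\pat}{\partial_t}
\newcommand{\nn}[1]{\|#1\|_{*}}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Sharp threshold for a fractional logistic Keller-Segel equation]{The sharp threshold between regularity and blow up for the Keller-Segel system with fractional dissipation and a logistic source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the parabolic-elliptic Keller-Segel equation on the $d$-dimensional torus, with sensitivity $\chi$, logistic source $ru(1-u)$ and diffusion of order $0<\alpha\le 2$. For $d=1,2$, Burczak and Granero-Belinch\'on proved global regularity when $\alpha>d(1-r/\chi)$. We show that, in every dimension, all smooth nonnegative solutions are global if and only if $\alpha\ge d(1-r/\chi)$. In this range, endpoint included, solutions obey at positive times a bound independent of their data. Below it we construct asymptotically self-similar singularities. Global weak solutions exist for all parameters and all nonnegative integrable data.
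\end{abstract}

\maketitle

\section{Introduction}

This paper concerns nonnegative solutions of
\begin{equation}\label{KS}
\pat u=-\Lambda^\alpha u+\chi\nabla\cdot(uB(u))+ru(1-u)
\end{equation}
on $\Td=(\RR/2\pi\mathbb Z)^d$, $d\ge1$. Here $\Lambda^\alpha=(-\Delta)^{\alpha/2}$ with $0<\alpha\le2$, the parameters $\chi,r$ are positive, and the drift is one of
\begin{align}
B(u)&=-\nabla\Lambda^{\beta-2}(1+\Lambda^\beta)^{-1}u,\qquad \beta>0,\label{B1}\\
B(u)&=\nabla\Delta^{-1}(u-\langle u\rangle),\label{B2}
\end{align}
with $\langle u\rangle$ the mean of $u$. Like the vorticity equation of planar fluids, \eqref{KS} is an active scalar equation whose velocity is one derivative smoother than the scalar. Here, however, the velocity is a gradient and compresses the density. We determine exactly when diffusion and logistic damping together prevent this compression from producing a singularity.

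\subsection{The Keller-Segel system with a logistic source}
In the model of Keller \& Segel \cite{KS}, $u$ is the density of cells that move towards a chemical which they secrete. The logistic term accounts for births and deaths, and $\alpha<2$ corresponds to cells performing L\'evy flights. For $r=0$ and weak diffusion solutions may blow up, see Biler, Karch \& Lauren\c cot \cite{BKL} and Bournaveas \& Calvez \cite{BC}.

For the classical diffusion $\alpha=2$, Tello \& Winkler \cite{TW} excluded blow up when $r/\chi>(d-2)/d$. The case of equality was treated by Kang \& Stevens \cite{KaSt}, see also Wang \& Xiang \cite{WX}. In the other direction, Fuest \cite{Fu} found exploding radial solutions for $d\ge5$ and $r/\chi<(d-4)/d$. Liu, Wang \& Zhou \cite{LWZ} then reached the sharp range $r/\chi<1/3$ for radial solutions in $\RR^3$ with the source $-ru^2$. They remark that their method extends to $\RR^d$, $d\ge3$, and name nonradial solutions and bounded domains as expected extensions.

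For $\alpha<2$, Burczak \& Granero-Belinch\'on proved global regularity under the condition
\begin{equation}\label{old}
\alpha>d\Big(1-\frac r\chi\Big),
\end{equation}
in \cite{BG1} for $d=1$ and in \cite[Theorem 2]{BG2} for $d=2$. In \cite{BG3} they obtained, in the same range and for $\beta=2$, bounds uniform in time and an asymptotic bound independent of the datum. They also constructed global weak solutions for $d=2$ and $u_0\in L^2$, with a lower bound on $\alpha$ when $2r<\chi$, see \cite[Theorem 1]{BG2}. A variant on $\RR^d$ with a fractional time derivative is studied by Guo, Gao \& Zhan \cite{GGZ}. For $\alpha<2$ and $r>0$ we know of no earlier result on regularity or blow up of large solutions when \eqref{old} fails.

\subsection{The question and an outline of the answer}
These results leave the following problem open.
\begin{center}
\emph{For exactly which $\alpha,\chi,r$ are all smooth nonnegative solutions of \eqref{KS} global?}
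\end{center}
We solve it in all dimensions and for both drifts.
\begin{center}
\emph{All such solutions are global if and only if $\alpha\ge d(1-r/\chi)$.}
\end{center}
The two implications are Theorems \ref{th:smooth} and \ref{th:blow}. For weak solutions there is no threshold at all (Theorem \ref{th:weak}).

If $r<\chi$, the logistic term controls $u$ in $L^p$ for $p=\chi/(\chi-r)$. At the endpoint this norm is scaling invariant and does not suffice by itself. As in the case $\alpha=2$ \cite{KaSt}, we also use the dissipation in the $L^p$ estimate.

The main part of the paper is the blow up. We perturb a self-similar solution of the equation without diffusion whose profile is very flat at its maximum. Such a solution concentrates so slowly that diffusion is negligible. This idea is due to Oh \& Pasqualotto \cite{OP} for the fractal Burgers equation and to \cite{LWZ} for the Keller-Segel equation; for $d=3$ our profiles are those of \cite{LWZ}, written in closed form. Splitting off finitely many unstable modes and removing them by a topological argument follows Merle, Rapha\"el, Rodnianski \& Szeftel \cite{MRRS} and, on the torus, Cao-Labora, G\'omez-Serrano, Shi \& Staffilani \cite{CGSS}.

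In our range of parameters the profile need not be square integrable, its velocity may be unbounded, and no radial symmetry is available. We therefore work in $W^{k,q}$ with large $k$ and $q$, in a frame that moves with the flow. The periodic nonlinear problem is linked to the linearized problem on $\RR^d$ by one energy inequality and a compactness argument. The diffusion enters only through its sign and its order.

\subsection{Plan of the paper}
Section \ref{s:pre} fixes notation and Section \ref{s:main} states the theorems. Section \ref{s:aux} collects the local theory, the energy estimates and the profiles. The three theorems are proved in Sections \ref{s:weak}, \ref{s:smooth} and \ref{s:blow}.

\section{Preliminaries}\label{s:pre}

\subsection{Notation}
On a torus, $\Delta^{-1}$ is taken to annihilate constants. Both drifts then have the form
\begin{equation}\label{BG}
B(u)=\nabla\Delta^{-1}(u-G*u),\qquad \nabla\cdot B(u)=u-G*u,
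\end{equation}
where $G$ is the kernel of $(1+\Lambda^\beta)^{-1}$ for \eqref{B1} and $G=(2\pi)^{-d}$ for \eqref{B2}. Constants $c,C>0$ may always depend on $d,\alpha,\beta,\chi,r$. For $y\in\RR^d$ we write $\jy=(1+|y|^2)^{1/2}$. Tensors carry the Euclidean norm.

\subsection{Function spaces}
We use the Sobolev spaces $W^{k,q}$ and $H^s$, with $\|g\|_{H^s}^2=\|g\|_{L^2}^2+\|\Lambda^sg\|_{L^2}^2$. For $\max(1,d/\alpha)<\rho<\infty$ and $\lambda>0$, the embedding $H^{d/(2\rho)}\subset L^{2\rho/(\rho-1)}$, interpolation and Young's inequality give
\begin{equation}\label{GN}
\int_\Td|\phi|g^2\le\lambda\|g\|_{H^{\alpha/2}}^2+C_{\lambda,\rho}\|\phi\|_{L^\rho}^{\frac{\alpha\rho}{\alpha\rho-d}}\|g\|_{L^2}^2 .
\end{equation}
We also need the Nash inequality and the Stroock-Varopoulos inequality (see \cite{LS}, \cite[Lemma 2]{BG2}):
\begin{gather}
\|g\|_{L^2}^{2+2\alpha/d}\le C\|g\|_{L^1}^{2\alpha/d}\|g\|_{H^{\alpha/2}}^2,\label{Nash}\\
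\int_\Td u^{m-1}\Lambda^\alpha u\ge\frac{4(m-1)}{m^2}\|\Lambda^{\alpha/2}u^{m/2}\|_{L^2}^2\qquad(u\ge0,\ m>1).\label{SV}
\end{gather}
Since $e^{-t\Lambda^\alpha}$ is a convolution with a probability measure, Jensen's inequality shows that
\begin{equation}\label{sign}
\int\Phi'(H)\cdot\Lambda^\alpha H\ge0
\end{equation}
on any torus, for smooth vector valued $H$ and convex $\Phi\in C^1$.

\subsection{Weak solutions}
We use the notion of \cite{BG2}, allowing integrable data.

\begin{defi}\label{def}
A function $u$ is a global weak solution of \eqref{KS} with datum $u_0\in L^1$ if, for every $T>0$, $u\in L^2(0,T;L^2)$ and
\[
\int_0^T\!\!\int_\Td u(-\pat\phi+\Lambda^\alpha\phi)+\chi uB(u)\cdot\nabla\phi-ru(1-u)\phi\;dx\,dt=\int_\Td u_0\phi(0)\,dx
\]
for all $\phi\in C_c^\infty(\Td\times[0,T))$.
\end{defi}

\section{Main results}\label{s:main}

Throughout, $d\ge1$, $0<\alpha\le2$, $\chi,r,\beta>0$, and $B$ is given by \eqref{B1} or \eqref{B2}.

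\begin{teo}[Weak solutions for all parameters]\label{th:weak}
For every $0\le u_0\in L^1$, equation \eqref{KS} has a nonnegative global weak solution with $\|u(t)\|_{L^1}\le\max\{\|u_0\|_{L^1},(2\pi)^d\}$ for almost every $t$.
\end{teo}

\begin{teo}[Global regularity up to the threshold]\label{th:smooth}
Assume that
\begin{equation}\label{good}
\alpha\ge d\Big(1-\frac r\chi\Big).
\end{equation}
Let $k>d/2$ be an integer and $0\le u_0\in H^k$. Then \eqref{KS} has a unique solution $u\in C([0,\infty);H^k)$. It is nonnegative, it is smooth if $u_0$ is, and
\[
\sup_{t\ge0}\|u(t)\|_{L^\infty}\le C(\|u_0\|_{L^\infty}),\qquad \sup_{t\ge h}\|u(t)\|_{L^\infty}\le C_h\quad\text{for every }h>0,
\]
where $C_h$ does not depend on $u_0$.
\end{teo}

If \eqref{good} fails, then $r<\chi$, and for all large integers $j$ we have
\begin{equation}\label{pb}
b:=\frac pd+\frac1{2j}<\frac1\alpha,\qquad\text{where}\quad p:=\frac{\chi}{\chi-r}.
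\end{equation}
For such $j$, define a positive, radially decreasing function $Q$ on $\RR^d$ by
\begin{equation}\label{Qdef}
Q(y)=\frac1{1+\lambda^{2j}}\quad\text{when}\quad |y|^d=d\int_0^\lambda(1+z^{2j})^pz^{d-1}dz,\quad\lambda\ge0.
\end{equation}

\begin{teo}[Blow up below the threshold]\label{th:blow}
Assume that $\alpha<d(1-r/\chi)$, and let $j\ge1$ be an integer satisfying \eqref{pb}. There are $C,\delta,\nu_0>0$ with the following property. For every $0\le u_*\in C^\infty(\Td)$, every $x_0\in\Td$ and every sufficiently small $T>0$, there is $u_0\in C^\infty(\Td)$ with
\begin{equation}\label{data}
0\le u_0-u_*\le CT^{-1}\mathbf 1_{\{|x-x_0|\le CT^{1/\alpha}\}}
\end{equation}
whose solution is smooth on $[0,T)$ and satisfies
\[
\lim_{t\to T}\,(T-t)\|u(t)\|_{L^\infty}=\frac1{\chi-r}.
\]
More precisely, with $L=(\nu_0/T)^{1/\alpha}(1-t/T)^{-b}$ and a curve $\xi(t)$ starting at $x_0$,
\begin{equation}\label{asym}
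\sup_{x\in[-\pi,\pi]^d}\big|(\chi-r)(T-t)\,u(\xi(t)+x,t)-Q(Lx)\big|\le C(1-t/T)^\delta .
\end{equation}
\end{teo}

\begin{remark}
By \eqref{data}, the data that blow up are dense in the nonnegative cone of $L^m$ for every $1\le m<d/\alpha$. In particular their mass can be arbitrarily small. Compare Winkler \cite{Wi} for a density result of this kind in the fully parabolic system without source.
\end{remark}

\begin{remark}
By \eqref{asym}, $\|u(t)\|_{L^m}\to\infty$ for $m>bd=p+d/(2j)$. As $j$ may be arbitrarily large, the exponent $p$ in the a priori estimate of \cite{BG2} cannot be raised anywhere below the threshold.
\end{remark}

\begin{remark}
The datum in Theorem \ref{th:blow} is found by adjusting finitely many parameters. We do not claim that the blow up is stable, nor that the weak solutions of Theorem \ref{th:weak} are unique.
\end{remark}

\section{Auxiliary results}\label{s:aux}

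\subsection{The kernel $G$}
For $\beta\le2$ the kernel $G$ is nonnegative by the minimum principle. The following substitute holds for all $\beta$.

\begin{lem}\label{l:G}
$G\in L^\sigma(\Td)$ for some $\sigma>1$, and $G\ge-C$. In particular $G*u\ge-C\|u\|_{L^1}$ for $u\ge0$.
\end{lem}

\begin{proof}
For \eqref{B2}, and for \eqref{B1} with $\beta>d$, $G$ is bounded. Let $\beta\le d$, and let $g$ be the periodized Bessel kernel, with multiplier $(1+|\zeta|^2)^{-\beta/2}$. It is positive and lies in $L^\sigma$ for $\sigma$ near $1$. If $\beta<d$, then $g\ge c|x|^{\beta-d}$ on $[-\pi,\pi]^d$.

Choose $0<\kappa<\min(\beta,2)$ with $\beta+\kappa\ne d$. On $|\zeta|\ge1/2$ the function $(1+|\zeta|^\beta)^{-1}-(1+|\zeta|^2)^{-\beta/2}$ is a symbol of order $-\beta-\kappa$. Its dyadic piece at frequency $2^i$ thus has a kernel bounded by $C2^{i(d-\beta-\kappa)}(1+2^i|x|)^{-d-1}$. Summing and periodizing, we get $|G-g|\le C(1+|x|^{\beta+\kappa-d})$ on $[-\pi,\pi]^d$. Both claims follow.
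\end{proof}

\subsection{Local solutions and their continuation}
To cover the approximation used for weak solutions, we consider, for $\epsilon\ge0$,
\begin{equation}\label{KSe}
\pat u=-\Lambda^\alpha u+\chi\nabla\cdot(uB(u))+ru(1-u)-\epsilon u^3 .
\end{equation}

\begin{lem}\label{l:loc}
Let $k>d/2$ be an integer and $0\le u_0\in H^k$. Then \eqref{KSe} has a unique maximal solution $u\in C([0,T_{max});H^k)$, and $u\ge0$. Moreover:
\begin{enumerate}
\item[(i)] $\|u(t)\|_{H^k}$ is bounded in terms of $t$, $\|u_0\|_{H^k}$ and $\sup_{[0,t]}\|u\|_{L^\infty}$. Hence smooth data give smooth solutions, and $u$ is unbounded if $T_{max}<\infty$.
\item[(ii)] Two solutions on $[0,T]$ satisfy $\|u(t)-\tilde u(t)\|_{L^2}\le C\|u_0-\tilde u_0\|_{L^2}$, with $C$ depending on $T$ and on their $H^k$ bounds.
\end{enumerate}
\end{lem}

\begin{proof}
This is the standard energy method \cite[Chapter 3]{MB}, used in \cite{BG2} for $d=2$. We recall the estimates on which it rests. For $|\gamma|\le k$, the difference $\partial^\gamma\nabla\cdot(uB)-B\cdot\nabla\partial^\gamma u$ is a sum of products $\partial^{\gamma_1}u\,\partial^{\gamma_2}\nabla B$ with $|\gamma_1|+|\gamma_2|=|\gamma|$. Since $\|\nabla B(u)\|_{H^k}\le C\|u\|_{H^k}$, Moser's product estimate gives
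\[
\frac d{dt}\|u\|_{H^k}^2\le C\big(1+\|u\|_{L^\infty}^2+\|\nabla B(u)\|_{L^\infty}\big)\|u\|_{H^k}^2 .
\]
This yields local existence. Combined with the logarithmic inequality
\[
\|\nabla B(u)\|_{L^\infty}\le C(1+\|u\|_{L^\infty})\log(e+\|u\|_{H^k}),
\]
it yields (i). For (ii), test the equation for $u-\tilde u$ with $u-\tilde u$ and use
\[
\|\nabla\tilde u\cdot B(u-\tilde u)\|_{L^2}\le C\|\nabla\tilde u\|_{H^{k-1}}\|B(u-\tilde u)\|_{H^1}\le C\|\tilde u\|_{H^k}\|u-\tilde u\|_{L^2}.
\]
Testing \eqref{KSe} with $\min(u,0)$ gives $u\ge0$.
\end{proof}

For a smooth solution, evaluation of \eqref{KSe} at a maximum point shows that $\bar u(t)=\|u(t)\|_{L^\infty}$ satisfies, for almost every $t$,
\begin{equation}\label{max}
\bar u'\le C\bar u(1+\bar u)-\epsilon\bar u^3 .
\end{equation}

\subsection{Energy estimates}
Let $u\ge0$ be a smooth solution of \eqref{KSe}. By \eqref{BG}, for $\Phi\in C^1([0,\infty))$,
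\begin{multline}\label{Phi}
\frac d{dt}\int_\Td\Phi(u)+\int_\Td\Phi'(u)\Lambda^\alpha u\\
=\int_\Td\chi\big(u\Phi'(u)-\Phi(u)\big)(u-G*u)+\Phi'(u)(ru-ru^2-\epsilon u^3).
\end{multline}
We put
\[
Y_m=\int_\Td u^m,\qquad D_m=\|u^{m/2}\|_{H^{\alpha/2}}^2,\qquad c_m=\chi(m-1)-rm .
\]
The choice $\Phi(u)=u$ gives $Y_1'\le rY_1(1-(2\pi)^{-d}Y_1)$, so that
\begin{equation}\label{mass}
Y_1(t)\le\max\{Y_1(0),(2\pi)^d\},\qquad Y_1(t)\le\frac{(2\pi)^d}{1-e^{-rt}} .
\end{equation}
The choice $\Phi(u)=u^m$ with $m>1$, together with \eqref{SV} and Lemma \ref{l:G}, gives
\begin{equation}\label{Lm}
Y_m'+\frac{4(m-1)}mD_m\le c_mY_{m+1}+Cm(1+Y_1)Y_m ,
\end{equation}
with $C$ independent of $m$. This is the basic estimate of \cite{TW,BG2}. By Sobolev's embedding, $\|u\|_{L^{\lambda m}}^m\le CD_m$ for some $\lambda>1$. Interpolating $L^m$ between $L^1$ and $L^{\lambda m}$, we find $\sigma=\sigma(m)>0$ with
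\begin{equation}\label{super}
Y_m^{1+\sigma}\le CY_1^{m\sigma}D_m .
\end{equation}
We shall use the following fact. If $Y,g\ge0$ and $A,\sigma>0$, then
\begin{equation}\label{ODE}
Y'+AY^{1+\sigma}\le gY\ \text{ on }[t-h,t]\quad\Longrightarrow\quad Y(t)\le(A\sigma h)^{-1/\sigma}\exp\int_{t-h}^tg .
\end{equation}
Indeed, $\tilde Y=Y\exp(-\int_{t-h}^{\,\cdot}g)$ satisfies $\tilde Y'\le-A\tilde Y^{1+\sigma}$.

\begin{lem}\label{l:Lm}
Let $m>1$ satisfy $c_m\le0$, and let $0<h\le1$. Then, for $2h\le t_1\le t_2<T_{max}$,
\[
Y_m(t_1)\le C,\qquad\int_{t_1}^{t_2}D_m\,dt\le C(1+t_2-t_1),
\]
where $C$ depends on $m,h$ but not on $u_0,\epsilon$.
\end{lem}

\begin{proof}
For $t\ge h$, \eqref{mass} and \eqref{Lm} give $Y_1\le C$ and $Y_m'+cD_m\le CY_m$. The first bound follows from \eqref{super} and \eqref{ODE}, and the second by integration.
\end{proof}

\subsection{The self-similar profiles}
Let $p,b,Q$ be as in \eqref{pb} and \eqref{Qdef}. Let $\bar Q(y)$ be the mean of $Q$ over the ball of radius $|y|$ about the origin. Then $Z(y)=\bar Q(y)\,y/d$ is the radial field with $\nabla\cdot Z=Q$.

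\begin{lem}\label{l:Q}
$Q$ and $Z$ are smooth, and
\begin{gather}
Q+(by-pZ)\cdot\nabla Q=Q^2,\label{prof}\\
|\nabla^iZ|\le C_i\jy^{1-1/b-i}\quad(i\ge0),\qquad b\,\mathrm{Id}-p\nabla Z\ge\frac1{2j}\mathrm{Id}.\label{Zb}
\end{gather}
\end{lem}

\begin{proof}
We use the Lagrangian coordinate $\zeta$ defined by
\[
y=\Gamma(\zeta)=\zeta\Big(d\int_0^1(1+z^{2j}|\zeta|^{2j})^pz^{d-1}dz\Big)^{1/d}.
\]
The map $\Gamma$ is a smooth radial diffeomorphism of $\RR^d$ with Jacobian $J=(1+|\zeta|^{2j})^p$, and $Q\circ\Gamma=(1+|\zeta|^{2j})^{-1}$. Let $\cW$ be the push-forward of the field $\zeta/(2j)$ by $\Gamma$. Then
\begin{align*}
\cW\cdot\nabla Q&=\frac1{2j}\,\zeta\cdot\nabla_\zeta\frac1{1+|\zeta|^{2j}}=Q^2-Q,\\
\nabla\cdot\cW&=\frac{\nabla_\zeta\cdot(J\zeta)}{2jJ}=\frac d{2j}+p(1-Q)=bd-pQ .
\end{align*}
As $\cW$ is smooth and radial, $\cW=by-pZ$. This proves smoothness and \eqref{prof}.

The symmetric matrix $\nabla Z$ has the tangential eigenvalue $\bar Q/d$ and the radial eigenvalue $Q-(d-1)\bar Q/d$. Both are at most $1/d$, because $Q\le\bar Q\le1$. This is the second claim in \eqref{Zb}.

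Next, $|y|^d\le|\zeta|^dJ\le Q^{-bd}$, so $Q\le|y|^{-1/b}$. Since $1/b<d$, we get $Q\le\bar Q\le C\jy^{-1/b}$. In the variable $\rho=|y|$,
\[
\rho\partial_\rho Q=-\frac{Q(1-Q)}{b-p\bar Q/d},\qquad\rho\partial_\rho\bar Q=d(Q-\bar Q).
\]
The right-hand sides are smooth functions of $(Q,\bar Q)\in[0,1]^2$ that vanish at $(0,0)$. By induction so is $(\rho\partial_\rho)^i\bar Q$, which is therefore $O(\jy^{-1/b})$. This gives the first claim in \eqref{Zb}.
\end{proof}

\section{Proof of Theorem \ref{th:weak}}\label{s:weak}

\subsection{Approximate problems}
For $0<\epsilon<1$, let $u_\epsilon$ solve \eqref{KSe} with the datum $e^{\epsilon\Delta}u_0$. It is global and smooth by \eqref{max} and Lemma \ref{l:loc}. Since $c_1=-r<0$, we may fix $m\in(1,2]$ with $c_m<0$.

\subsection{Uniform estimates}
For $\lambda>0$, let $\Phi_\lambda(z)=\lambda^{1-m}z^m$ if $z\le\lambda$, and $\Phi_\lambda(z)=mz-(m-1)\lambda$ if $z\ge\lambda$. This function is convex and $C^1$, and $\Phi_\lambda\le z\Phi_\lambda'\le m\Phi_\lambda$. Thus $0\le z\Phi_\lambda'-\Phi_\lambda\le(1-\frac1m)z\Phi_\lambda'$. By \eqref{Phi}, \eqref{sign}, \eqref{mass} and Lemma \ref{l:G},
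\[
\frac d{dt}\int_\Td\Phi_\lambda(u_\epsilon)+\int_\Td\Phi_\lambda'(u_\epsilon)\Big(\frac{|c_m|}mu_\epsilon^2+\epsilon u_\epsilon^3\Big)\le C\int_\Td\Phi_\lambda(u_\epsilon),
\]
with $C$ independent of $\epsilon$ and $\lambda$. The inequalities of Gronwall and Jensen give
\begin{equation}\label{equi}
\int_0^T\!\!\int_{\{u_\epsilon>\lambda\}}(u_\epsilon^2+\epsilon u_\epsilon^3)\le C_T\int_\Td\Phi_\lambda(u_0).
\end{equation}
The right-hand side tends to $0$ as $\lambda\to\infty$, by dominated convergence. Hence the functions $u_\epsilon^2$ are uniformly integrable on $\Td\times(0,T)$, and $\epsilon u_\epsilon^3\to0$ in $L^1$.

\subsection{Convergence}
It follows from \eqref{KSe} and \eqref{equi} that $\pat u_\epsilon$ is bounded in $L^1(0,T;H^{-d-2})$. Writing $u_\epsilon=(u_\epsilon^{m/2})^{2/m}$ and using H\"older's inequality, we get
\[
\|u_\epsilon(\cdot+z)-u_\epsilon\|_{L^m}\le C|z|^{\alpha/2}D_m^{1/2}Y_m^{1/m-1/2}.
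\]
By Lemma \ref{l:Lm}, $u_\epsilon$ is therefore bounded in $L^2(2h,T;W^{\alpha/4,m})$ for every small $h>0$. The Aubin-Lions theorem, in the form of \cite[Corollary 4]{Si}, and a diagonal argument give a sequence $\epsilon\to0$ along which $u_\epsilon\to u$ almost everywhere. By Vitali's theorem the convergence holds in $L^2(0,T;L^2)$ for every $T$. As $B$ is bounded on $L^2$, we may pass to the limit in every term of the weak formulation. The mass bound follows from \eqref{mass}.\qed

\section{Proof of Theorem \ref{th:smooth}}\label{s:smooth}

Let first $u_0$ be smooth, and fix $0<h\le1$. Until Section \ref{ss:end}, constants may depend on $h$ but not on $u_0$, and all times are less than $T_{max}$. We begin by showing that
\begin{equation}\label{subcrit}
\|u(t)\|_{L^m}\le C\quad\text{for }t\ge3h,\quad\text{with some }m>\max(1,d/\alpha).
\end{equation}

\subsection{The case of strict inequality}
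If \eqref{good} is strict, then $c_{d/\alpha}<0$. Since also $c_1<0$, there is $m>\max(1,d/\alpha)$ with $c_m\le0$, and Lemma \ref{l:Lm} gives \eqref{subcrit}.

\subsection{The endpoint case}
Let $\alpha=d(1-r/\chi)$. Then $\alpha<d$, and $p=d/\alpha=\chi/(\chi-r)$ satisfies $c_p=0$. Put $\rho=pd/(d-\alpha)$. Then $\alpha\rho/(\alpha\rho-d)=p$, and Sobolev's embedding gives $\|u\|_{L^\rho}^p\le CD_p$. Take $m=p+1$ and apply \eqref{GN} with $\phi=u$ and $g=u^{m/2}$:
\[
Y_{m+1}\le\lambda D_m+C_\lambda D_pY_m .
\]
For small $\lambda$, inequality \eqref{Lm} becomes
\[
Y_m'+D_m\le C(1+D_p)Y_m\qquad(t\ge h).
\]
By Lemma \ref{l:Lm}, $\int_{t-h}^tD_p\le C$ for $t\ge3h$. Now \eqref{super} and \eqref{ODE} give \eqref{subcrit}.

\subsection{The bound in $L^\infty$}
We use the Moser-Alikakos iteration \cite{Al}. Let $\kappa=\alpha m/(\alpha m-d)>1$ and $n=2^i$, $i\ge1$. Apply \eqref{GN} with $\rho=m$, $\phi=\chi nu$, $g=u^{n/2}$ and $\lambda=1$. Since $c_n\le\chi n$, we obtain from \eqref{Lm}, \eqref{subcrit} and \eqref{Nash} that
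\[
Y_n'+D_n\le Cn^\kappa Y_n,\qquad Y_n^{1+\alpha/d}\le CY_{n/2}^{2\alpha/d}D_n\qquad(t\ge3h),
\]
with $C$ independent of $n$. Let $M_i$ be the supremum of $\|u(t)\|_{L^{2^i}}$ over $t\ge(4-2^{-i})h$. Then \eqref{ODE}, applied on intervals of length $hn^{-\kappa}\le h2^{-i}$, yields
\[
M_i^n\le Cn^{\kappa d/\alpha}M_{i-1}^n .
\]
The product $\prod_i(C2^{i\kappa d/\alpha})^{2^{-i}}$ converges, and $M_0\le C$ by \eqref{mass}. Hence
\begin{equation}\label{univ}
\|u(t)\|_{L^\infty}\le C\qquad\text{for }4h\le t<T_{max}.
\end{equation}

\subsection{Conclusion and data in $H^k$}\label{ss:end}
By \eqref{max}, $\|u(t)\|_{L^\infty}\le1+2\|u_0\|_{L^\infty}$ for $t\le c/(1+\|u_0\|_{L^\infty})$. Together with \eqref{univ} and Lemma \ref{l:loc}(i), this proves the theorem for smooth data. If $u_0\in H^k$, the solutions with data $e^{\epsilon\Delta}u_0$ obey these bounds uniformly in $\epsilon$. By Lemma \ref{l:loc} they are bounded in $H^k$ on bounded time intervals, and converge to $u(t)$ in $L^2$ for $t<T_{max}$. So $u$ obeys the same bounds, and $T_{max}=\infty$.\qed

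\section{Proof of Theorem \ref{th:blow}}\label{s:blow}

Put $k=24j$. Using Lemma \ref{l:G}, fix an even integer $q$ such that
\begin{equation}\label{q}
q>\max(d,d/\alpha),\qquad q\ge4bd,\qquad G\in L^{q/(q-1)} .
\end{equation}
Then $\jy^{-1/b}\in L^q(\RR^d)$ and $q>4p$. In this section constants may depend on $j$ and $q$. They never depend on $T$, on the period or on the solution.

\subsection{Self-similar variables}
For $1\le L<\infty$ let $\Omega_L=(\RR/2\pi L\mathbb Z)^d$, and let $\Omega_\infty=\RR^d$. Functions on $\Omega_L$ are regarded as periodic functions on $\RR^d$, with norms taken over the cell $[-\pi L,\pi L]^d$. The constants in the Sobolev and interpolation inequalities are uniform in $L$. The representation of $\Lambda^\alpha$ by second differences gives, uniformly in $L$,
\begin{equation}\label{Lam}
\|\Lambda^\alpha g\|_{L^\rho}\le C\|g\|_{W^{2,\rho}}\qquad(1\le\rho\le\infty).
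\end{equation}

For $f\in L^q(\Omega_L)$, let $V_Lf$ be the continuous vector field with
\[
\nabla V_Lf=\nabla^2\Delta^{-1}f,\qquad V_Lf(0)=0 .
\]
It is periodic if $L<\infty$. By Liouville's theorem, $V_\infty f$ is the only field vanishing at $0$ that has divergence $f$ and a symmetric gradient in $L^q$. The Calder\'on-Zygmund and Morrey inequalities give, for $y$ in the cell,
\begin{equation}\label{V}
\|\nabla V_Lf\|_{W^{i,q}}\le C_i\|f\|_{W^{i,q}},\qquad|V_Lf(y)|\le C|y|^{1-d/q}\|f\|_{L^q}.
\end{equation}

Let $u\ge0$ be a smooth solution of \eqref{KS}, and let $0<T\le1\le L_0$. Define $\xi$ by $\xi'=-\chi B(u)(\xi,t)$, $\xi(0)=x_0$. For $t<\min(T,T_{max})$ set
\[
s=\log\frac T{T-t},\qquad L=L_0e^{bs},\qquad U(y,s)=(\chi-r)(T-t)\,u\Big(\xi(t)+\frac yL,t\Big).
\]
Thus $U(\cdot,s)$ lives on $\Omega_{L(s)}$. Write
\[
\cD=\partial_s+by\cdot\nabla,\qquad\nu=(T-t)L^\alpha,\qquad G_LU(y)=\int_\Td G(x)U(y-Lx)\,dx .
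\]
By \eqref{BG}, equation \eqref{KS} becomes
\begin{equation}\label{Ueq}
\cD U+U+\nu\Lambda^\alpha U=pV_L(U-G_LU)\cdot\nabla U+U^2+\big(r(T-t)-pG_LU\big)U .
\end{equation}
All error terms will be measured by $\omega(s)=\nu+(T-t)+L^{-d/q}$. For $s'\ge s$,
\begin{equation}\label{omega}
\omega(s')\le e^{-\delta_0(s'-s)}\omega(s),\qquad\delta_0:=\min(1-\alpha b,\;bd/q)\in(0,1/4].
\end{equation}
This is where the hypothesis $\alpha b<1$ is used.

Fix a smooth radial cutoff $0\le\eta\le1$, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. Let $\eta_L=\eta(\cdot/L)$ and $\eta_\infty=1$. Define $Z_L=\eta_LZ$ and $Q_L=\nabla\cdot Z_L$ in the cell, and extend them periodically. The field $Z_L$ is the gradient of a periodic function and vanishes at $0$, so $V_LQ_L=Z_L$. By \eqref{Zb}, in the cell,
\begin{equation}\label{QL}
|\nabla^iQ_L|+|\nabla^{i+1}Z_L|\le C_i\jy^{-1/b-i},\qquad|Q_L-Q|+|\nabla Z_L-\nabla Z|\le CL^{-1/b}.
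\end{equation}
Together with \eqref{V}, this gives
\begin{equation}\label{VQ}
\|V_Lf\cdot\nabla Q_L\|_{W^{i+1,q}}\le C_i\|f\|_{W^{i,q}}\qquad(i\ge0).
\end{equation}
The perturbation $F=U-Q_L$ solves
\begin{equation}\label{Feq}
\cD F+\nu\Lambda^\alpha F=p(Z_L+w)\cdot\nabla F+(2Q_L-1)F+pV_LF\cdot\nabla Q_L+\cR,
\end{equation}
where
\begin{align*}
w&=V_L(F-G_LU),\\
\cR&=F^2+\big(r(T-t)-pG_LU\big)U-pV_L(G_LU)\cdot\nabla Q_L-\nu\Lambda^\alpha Q_L+E,\\
E&=-\cD Q_L-Q_L+pZ_L\cdot\nabla Q_L+Q_L^2 .
\end{align*}

\begin{lem}\label{l:err}
If $\|F\|_{W^{k,q}}\le1$, then
\[
\|\nabla w\|_{W^{k-1,\infty}}\le C(\|F\|_{W^{k,q}}+\omega),\qquad\|\cR\|_{W^{k,q}}\le C(\|F\|_{W^{k,q}}^2+\omega).
\]
\end{lem}

\begin{proof}
We have $\|U\|_{W^{k,q}}\le C$. H\"older's inequality gives $\|G_Lg\|_{L^\infty}\le CL^{-d/q}\|g\|_{L^q}$. Since $G_L$ commutes with Fourier multipliers, \eqref{V} yields
\[
\|G_LU\|_{W^{k,\infty}}+\|\nabla V_L(G_LU)\|_{W^{k,\infty}}\le C\omega,\qquad|V_L(G_LU)(y)|\le C\omega|y| .
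\]
The bound for $w$ follows from this, \eqref{V} and $W^{1,q}\subset L^\infty$. Using \eqref{QL}, \eqref{Lam} and the algebra property of $W^{k,q}$, we also obtain the bound for every term of $\cR$ except $E$. By \eqref{prof}, $E$ is supported in $L\le|y|\le2L$, where it is $O(L^{-1/b})$ together with its derivatives. Hence $\|E\|_{W^{k,q}}\le CL^{d/q-1/b}\le CL^{-d/q}$.
\end{proof}

Setting $L=\infty$ and dropping $\nu,w,\cR$ in \eqref{Feq}, we arrive at the linear equation on $\RR^d$
\begin{equation}\label{lin}
\partial_sf+(by-pZ)\cdot\nabla f=(2Q-1)f+pV_\infty f\cdot\nabla Q .
\end{equation}
All derivatives of positive order of $by-pZ$ are bounded. So transport along this field is a strongly continuous group on each $W^{i,q}(\RR^d)$, $i\ge0$. By \eqref{VQ}, the right-hand side of \eqref{lin} is a bounded operator on these spaces. Hence \eqref{lin} generates a strongly continuous group $S(s)$ on each of them. We put $X=W^{k,q}(\RR^d)$.

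\subsection{The energy inequality}
For $1\le L\le\infty$ define the seminorm
\[
[F]_L=\|Q_LF\|_{L^q}+\|V_LF\cdot\nabla Q_L\|_{L^q}\le C\|F\|_{L^q}.
\]

\begin{lem}\label{l:en}
There are $\theta,\omega_0,C_0>0$ such that the norm $\nn F=\|F\|_{L^q}+\theta\|\nabla^kF\|_{L^q}$ satisfies
\begin{equation}\label{en}
\frac d{ds}\nn F\le-\frac12\nn F+C_0\big([F]_L+\nn F^2+\omega\big)
\end{equation}
for almost every $s$ at which $\|F\|_{W^{k,q}}\le1$ and $\omega\le\omega_0$. Moreover, for real or complex valued $f\in X$ and $s\ge0$,
\begin{equation}\label{enlin}
\nn{S(s)f}\le e^{-s/2}\nn f+C_0\int_0^se^{-(s-s')/2}[S(s')f]_\infty\,ds' .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{Zb} and \eqref{QL}, for small $\omega_0$ we have
\begin{equation}\label{out}
|Q_L|\le2,\qquad b\,\mathrm{Id}-p\nabla Z_L\ge\frac1{4j}\mathrm{Id}.
\end{equation}
For a function $g(\cdot,s)$ on $\Omega_{L(s)}$, the substitution $y=Lx$ shows that $\frac d{ds}\int g=\int(\cD+bd)g$. Let $H$ be a periodic tensor solving $\cD H+\nu\Lambda^\alpha H=p(Z_L+w)\cdot\nabla H+K$. Integration by parts and \eqref{sign} give
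\begin{equation}\label{Hq}
\frac1q\frac d{ds}\int|H|^q\le\int\frac{bd-pQ_L-p\nabla\cdot w}q|H|^q+\int|H|^{q-2}H\cdot K .
\end{equation}
Let $N_0=\|F\|_{L^q}$, $N_k=\|\nabla^kF\|_{L^q}$ and $\mathcal E=\|F\|_{W^{k,q}}^2+\omega$. Take $H=F$ in \eqref{Hq}. Since $bd/q\le1/4$, Lemma \ref{l:err} gives
\begin{equation}\label{N0}
N_0'\le-\tfrac34N_0+C[F]_L+C\mathcal E .
\end{equation}
Now take $H=\nabla^kF$. Since $\nabla^k\cD=(\cD+kb)\nabla^k$, we have
\[
K=(2Q_L-1)H-\sum_{l=1}^k(b\,\mathrm{Id}-p\nabla Z_L)_{(l)}H+K_1,
\]
where the subscript $(l)$ means that the matrix acts on the $l$-th index of $H$. By \eqref{QL}, \eqref{VQ} and Lemma \ref{l:err}, $\|K_1\|_{L^q}\le C\|F\|_{W^{k-1,q}}+C\mathcal E$. By \eqref{out}, the terms of \eqref{Hq} that involve neither $w$ nor $K_1$ add up to at most
\[
\Big(\frac14+\frac12+3-\frac k{4j}\Big)N_k^q\le-2N_k^q .
\]
Interpolating $\|F\|_{W^{k-1,q}}$ between $N_0$ and $N_k$, we find $C_*\ge1$ with
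\begin{equation}\label{Nk}
N_k'\le-N_k+C_*N_0+C\mathcal E .
\end{equation}
With $\theta=1/(4C_*)$, inequalities \eqref{N0} and \eqref{Nk} give \eqref{en}.

The same computation, with $L=\infty$ and $\mathcal E=0$, applies to real or complex solutions of \eqref{lin} with data in $W^{k+2,q}$. The integration by parts is justified by a cutoff, as $|by-pZ|\le C|y|$. We choose the constants to serve both cases. Then \eqref{enlin} follows by integration and density.
\end{proof}

The norm $\nn\cdot$ is equivalent to that of $W^{k,q}(\Omega_L)$, uniformly in $L$. The next lemma says that the term $[F]_L$ is compact.

\begin{lem}\label{l:cpt}
Let $L_n\to\infty$, where $L_n=\infty$ is allowed. Let $f_n$ be bounded in $W^{k,q}(\Omega_{L_n})$ and converge to $f$ locally uniformly on $\RR^d$. Then $f\in X$, $\nn f\le\liminf\nn{f_n}$, $V_{L_n}f_n\to V_\infty f$ locally uniformly, and
\[
[f_n]_{L_n}\to[f]_\infty,\qquad\eta_{L_n}f_n\rightharpoonup f\ \text{ weakly in }X .
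\]
\end{lem}

\begin{proof}
The norm bound is weak lower semicontinuity on each ball. The weak convergence holds because $\eta_{L_n}f_n$ is bounded in $X$. The fields $V_{L_n}f_n$ vanish at $0$ and are uniformly Lipschitz. Their divergence is $f_n$ minus its mean, and this mean is $O(L_n^{-d/q})$. By \eqref{V}, each of their locally uniform limits has divergence $f$ and a symmetric gradient in $L^q$, so it equals $V_\infty f$. Finally, both functions in the definition of $[f_n]_{L_n}$ converge pointwise and are bounded in the cell by $C\jy^{-1/b}\in L^q$.
\end{proof}

\subsection{The linearized flow}
Inequalities like \eqref{enlin} are a classical source of quasi-compactness, compare Hennion \cite{He}.

\begin{lem}\label{l:spec}
There are $\delta\in(0,\delta_0)$, $\gamma\in(0,1/4)$ and a bounded finite rank projection $P$ on $X$, commuting with $S$, such that for $s\ge0$
\begin{equation}\label{split}
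\begin{aligned}
\nn{S(s)(1-P)f}&\le Ce^{-(\delta+\gamma)s}\nn f,\\
\nn{S(-s)Pf}&\le Ce^{(\delta-\gamma)s}\nn{Pf}.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
We work with complex valued functions. If $g_n\rightharpoonup0$ in $X$, then for each $s$ we have $S(s)g_n\to0$ weakly, and hence locally uniformly. Lemma \ref{l:cpt}, dominated convergence and \eqref{enlin} give
\begin{equation}\label{ess}
\limsup\nn{S(1)g_n}\le e^{-1/2}\limsup\nn{g_n}.
\end{equation}
Let $|\lambda|>e^{-1/2}$, and let $f_n$ be bounded with $(\lambda-S(1))f_n\to0$. A subsequence converges weakly to some $f$ in the kernel of $\lambda-S(1)$. By \eqref{ess} with $g_n=f_n-f$, it converges strongly. So $\lambda-S(1)$ has closed range and a finite dimensional kernel.

The set $|\lambda|>e^{-1/2}$ is connected, and $\lambda-S(1)$ is invertible for large $|\lambda|$. By the stability of the index and analytic Fredholm theory \cite[Chapter IV, \S5]{Ka}, the spectrum of $S(1)$ in this set consists of isolated eigenvalues of finite algebraic multiplicity. Choose $\delta\in(0,\delta_0)$ so that none has modulus $e^{-\delta}$. Let $P$ be the Riesz projection for those of larger modulus. It preserves real functions and commutes with $S(s)$. The spectral radius formula, applied to $S(1)$ on $\ker P$ and to $S(-1)$ on the range of $P$, gives \eqref{split}.
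\end{proof}

From now on functions are real, and $X_u=PX$. Let $\nn{f_0}\le1$, $f(s)=S(s)f_0$ and $\tau>0$. Then
\[
f(s)=S(s)(1-P)f_0+S(s-\tau)Pf(\tau).
\]
Since $\delta+\gamma<1/2$, \eqref{split} yields
\begin{equation}\label{C1}
e^{-\tau/2}+C_0\int_0^\tau e^{-(\tau-s)/2}[f(s)]_\infty\,ds\le C_1e^{-(\delta+\gamma)\tau}+C_1\nn{Pf(\tau)},
\end{equation}
with $C_1\ge1$ independent of $\tau$. We fix $\tau$ so large that
\begin{equation}\label{tau}
C_1e^{-\gamma\tau}\le\frac14,\qquad\|\cM^{-1}\|\le\frac12,\quad\text{where }\cM=e^{\delta\tau}S(\tau)|_{X_u}.
\end{equation}
Operator norms refer to $\nn\cdot$. We put $\varrho=1/(4C_1)$. For $F$ on $\Omega_L$ we define $\Pi F=P(\eta_LF)\in X_u$, where $\eta_LF$ is regarded as a compactly supported function on $\RR^d$.

\subsection{One step of the nonlinear flow}

\begin{lem}\label{l:step}
There are $a_*,C_2>0$ with the following property. Let $0<a\le a_*$. Suppose that a solution exists up to the rescaled time $s_0$, and that
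\[
\nn{F(s_0)}\le a,\qquad\omega(s_0)\le a_*a .
\]
Then it exists up to $s_0+\tau$, and $\nn F\le C_2a$ on $[s_0,s_0+\tau]$. Moreover, with $a'=e^{-\delta\tau}a$, $z=\Pi F(s_0)/a$ and $z'=\Pi F(s_0+\tau)/a'$,
\begin{equation}\label{step}
\nn{z'-\cM z}\le\frac\varrho2,\qquad\nn{F(s_0+\tau)}\le a'\Big(\frac12+C_1\nn{z'}\Big).
\end{equation}
\end{lem}

\begin{proof}
As long as $\|F\|_{W^{k,q}}\le1$, \eqref{en} gives $\frac d{ds}\nn F\le C(\nn F+a)$. For small $a_*$, the first claim follows from Gronwall's inequality and Lemma \ref{l:loc}(i).

Suppose that no $a_*$ gives \eqref{step}. Then there is a sequence of counterexamples $F_n,s_n,a_n$, each with its own $T$ and $L_0$, such that $a_n\to0$ and $\omega_n(s_n)/a_n\to0$. In particular their periods tend to infinity. The functions $f_n(s)=F_n(s_n+s)/a_n$ satisfy $\nn{f_n(0)}\le1$, and $\nn{f_n(s)}\le C_2$ on $[0,\tau]$. Hence they are bounded in $W^{3,\infty}$.

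Divide \eqref{Feq} by $a_n$. By \eqref{Lam}, Lemma \ref{l:err} and $w_n(0)=0$, the terms
\[
\nu_n\Lambda^\alpha f_n,\qquad w_n\cdot\nabla f_n,\qquad\cR_n/a_n
\]
tend to zero locally uniformly, and $\partial_sf_n$ is locally bounded. Along a subsequence, $f_n\to f$ and $\nabla f_n\to\nabla f$ locally uniformly on $\RR^d\times[0,\tau]$. By Lemma \ref{l:cpt}, $f$ is bounded in $X$, $\nn{f(0)}\le1$, and $f$ solves \eqref{lin}. Integration along the flow of $by-pZ$ turns \eqref{lin} into Duhamel's formula, which has only one solution bounded in $L^q$. So $f(s)=S(s)f(0)$.

Since $P$ has finite rank, Lemma \ref{l:cpt} gives
\[
z_n\to Pf(0),\qquad z_n'\to e^{\delta\tau}Pf(\tau)=\cM Pf(0).
\]
Thus the first inequality in \eqref{step} holds for large $n$. Next, integrate \eqref{en} over $[s_n,s_n+\tau]$ and divide by $a_n'$. The contribution of $\nn{F_n}^2+\omega_n$ vanishes in the limit. By Lemma \ref{l:cpt}, dominated convergence, \eqref{C1} and \eqref{tau},
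\begin{align*}
\limsup\frac{\nn{F_n(s_n+\tau)}}{a_n'}&\le e^{\delta\tau}\Big(e^{-\tau/2}+C_0\int_0^\tau e^{-(\tau-s)/2}[f(s)]_\infty\,ds\Big)\\
&\le\frac14+C_1\lim\nn{z_n'} .
\end{align*}
So the second inequality also holds for large $n$, a contradiction.
\end{proof}

\subsection{A family of initial data}
Let $K_0=\{v\in X_u:\nn v\le\varrho\}$. By approximating a basis of $X_u$, we find a linear map $I:X_u\to C_c^\infty(\RR^d)$ such that
\[
\nn{Iv-v}\le\varrho/4,\qquad\nn{PIv-v}\le\varrho/4\qquad(v\in K_0).
\]
All the functions $Iv$ are supported in one ball $|y|\le R_0$, with $R_0\ge1$. Since $Q>0$, we can fix $a_0\in(0,a_*]$ such that $a_0|Iv|\le Q$ for all $v\in K_0$. Put
\[
\nu_0=a_*a_0/2,\qquad L_0=(\nu_0/T)^{1/\alpha}.
\]
For $R\ge R_0$, $T$ so small that $L_0\ge2R$, and $v\in K_0$, define
\begin{equation}\label{u0}
u_0(x_0+x)=u_*(x_0+x)+\frac{(\eta_RQ+a_0Iv)(L_0x)}{(\chi-r)T},\qquad x\in[-\pi,\pi]^d .
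\end{equation}
This datum is smooth, and $u_0\ge u_*$. The corresponding perturbation is $F(0)=a_0Iv+F^\flat$, where
\[
F^\flat=(\chi-r)T\,u_*(x_0+\cdot/L_0)+\eta_RQ-Q_{L_0}
\]
does not depend on $v$. By \eqref{QL},
\[
\nn{F^\flat}+\nn{\Pi F^\flat}\le C\|u_*\|_{C^k}TL_0^{d/q}+CR^{d/q-1/b}.
\]
Since $q>d/\alpha$, we have $TL_0^{d/q}\to0$ as $T\to0$. We fix $R$ large, independently of $u_*$, and then take $T$ small, so that the right-hand side is at most $\varrho a_0/4$ and
\[
\omega(0)=\nu_0+T+L_0^{-d/q}\le a_*a_0 .
\]
Then \eqref{data} holds. Moreover, with $z_0(v)=\Pi F(0)/a_0$,
\begin{equation}\label{init}
\nn{F(0)}\le a_0,\qquad\nn{z_0(v)-v}\le\varrho/2\qquad(v\in K_0).
\end{equation}

\subsection{Selection of the datum}
Let $a_n=a_0e^{-\delta n\tau}$. By \eqref{omega}, $\omega(n\tau)\le a_*a_n$ for all $n$. Define inductively
\[
K_{n+1}=\{v\in K_n:\ \nn{F((n+1)\tau)}\le a_{n+1}\}.
\]
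This makes sense: by \eqref{init} and Lemma \ref{l:step}, the solutions with $v\in K_n$ exist up to $s=(n+1)\tau$ and are uniformly bounded there. By Lemma \ref{l:loc} and interpolation, they depend continuously on $v\in K_n$ in every Sobolev norm. Hence so do $\xi$ and $F$. It follows that every $K_n$ is compact, and that $z_{n+1}=\Pi F((n+1)\tau)/a_{n+1}$ is continuous on $K_n$.

By \eqref{step}, the map $e_n=z_{n+1}-\cM z_n$ sends $K_n$ into the closed ball of radius $\varrho/2$ in $X_u$. Using Tietze's theorem and a radial retraction, we extend it to a continuous map of $K_0$ into the same ball. If $K_n$ is empty, we take $e_n=0$. Consider
\[
\Psi(v)=v-z_0(v)-\sum_{i=0}^\infty\cM^{-i-1}e_i(v).
\]
By \eqref{tau} and \eqref{init}, $\Psi$ maps $K_0$ continuously into itself. Brouwer's theorem gives a fixed point $v$. We claim that, for every $n$,
\begin{equation}\label{ind}
v\in K_n,\qquad z_n(v)=-\sum_{i=0}^\infty\cM^{-i-1}e_{n+i}(v).
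\end{equation}
For $n=0$ this is the equation $\Psi(v)=v$. If \eqref{ind} holds for $n$, then
\[
z_{n+1}(v)=\cM z_n(v)+e_n(v)=-\sum_{i=0}^\infty\cM^{-i-1}e_{n+1+i}(v).
\]
So $\nn{z_{n+1}(v)}\le\varrho/2$, and the second inequality in \eqref{step} gives $v\in K_{n+1}$. This proves the claim.

For this $v$, Lemma \ref{l:step} shows that the solution with datum \eqref{u0} exists for all $s\ge0$, that is, for all $t<T$, and that
\[
\|F(s)\|_{L^\infty}\le C\nn{F(s)}\le Ce^{-\delta s}.
\]
By \eqref{QL}, also $|Q_L-Q|\le Ce^{-s}$ in the cell. Since $e^{-s}=1-t/T$, we obtain \eqref{asym}. Finally $\max Q=1$, so $(\chi-r)(T-t)\|u(t)\|_{L^\infty}\to1$ as $t\to T$.\qed

\end{document}
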